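\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\En}{\mathcal E}
\newcommand{\HS}{\mathscr H}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\Err}{\mathrm O}
\newcommand{\dc}{\delta_{\mathrm c}}
\newcommand{\de}{\delta_{\mathrm d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Approximation of fractals via couplings]{Approximation of fractals by graph-like spaces: a short proof via couplings}
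\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Post and Simmer proved that a weighted graph and a metric measure space in which it is uniformly embedded have quasi-unitarily equivalent energy forms. They deduced that the energy form of a symmetric pcf fractal is a limit of rescaled energy forms on metric graphs and on graph-like manifolds. We give a short proof of these results.

We place both Hilbert spaces in the $L_2$-space of a coupling of the two measures, where the identification operators become orthogonal projections. Fractal and manifold are then compared directly, through the traces of their forms on a common finite graph. The first result is recovered with the same constant. For manifolds, the new error bound is at most of the order of the square of the original one, and no lower bound on the thickness is needed.
\end{abstract}

\maketitle

\section{Introduction}

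This article gives a simpler proof of the main results of Post and Simmer~\cite{PS}. These results compare \emph{energy forms}, i.e., closed, densely defined, non-negative quadratic forms, that act in different Hilbert spaces. The first is an abstract comparison of a discrete graph with a metric measure space. The others state that metric graphs and thin manifolds approximate a post-critically finite (pcf) fractal. We derive all of them from one elementary lemma on orthogonal projections.

\subsection{Main results}

A \emph{weighted graph} $(G,\mu,\gamma)$ is a simple, finite or countable graph $G=(V,E)$ with vertex weights $\mu(v)>0$ and edge weights $\gamma_e>0$. We write $\partial_\pm e$ for the endpoints of an edge $e$, $E_v$ for the set of edges at $v$, and $v_e$ for the other endpoint of $e\in E_v$. The energy form
\[
 \En_G(f)=\sum_{e\in E}\gamma_e|f(\partial_+e)-f(\partial_-e)|^2
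\]
is assumed to be bounded on $\ell_2(V,\mu)$.

\subsubsection*{Quasi-unitary equivalence}
Let $\En$ and $\wt\En$ be energy forms in $\HS$ and $\wt\HS$. Their domains $\HS^1$ and $\wt\HS^1$ carry the norms $\|f\|_1^2=\|f\|^2+\En(f)$ and $\|u\|_1^2=\|u\|^2+\wt\En(u)$. Following~\cite{P06,P12}, the forms are called \emph{$\delta$-quasi-unitarily equivalent} if there are bounded operators
\[
 J\colon\HS\to\wt\HS,\quad J'\colon\wt\HS\to\HS,\quad
 J^1\colon\HS^1\to\wt\HS^1,\quad J'^1\colon\wt\HS^1\to\HS^1
\]
such that, for all $f\in\HS^1$ and $u\in\wt\HS^1$,
\begin{subequations}
\begin{gather}
 \|J\|\le1+\delta,\qquad \|J^*-J'\|\le\delta,\label{Qa}\\
 \|f-J'Jf\|\le\delta\|f\|_1,\qquad \|u-JJ'u\|\le\delta\|u\|_1,\label{Qb}\\
 \|J^1f-Jf\|\le\delta\|f\|_1,\qquad \|J'^1u-J'u\|\le\delta\|u\|_1,\label{Qc}\\
 |\wt\En(J^1f,u)-\En(f,J'^1u)|\le\delta\|f\|_1\|u\|_1.\label{Qd}
\end{gather}
\end{subequations}
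This implies a norm estimate for the resolvents (Appendix~\ref{app}).

The first result is \cite[Thm.~1.1]{PS} in its precise form \cite[Thm.~2.10]{PS}. Its hypotheses and constants are listed in Definition~\ref{def:emb}.

\begin{theorem}\label{thm:A}
Let $(G,\mu,\gamma)$ be uniformly embedded with evaluations into $(X,\nu,\En_X)$. Then $\En_G$ and $\tau\En_X$ are $\delta$-quasi-unitarily equivalent, where
\[
 \delta^2=\max\Bigl\{2\alpha_\infty,\ \frac{2\mu_\infty}{\gamma_0},\
 \frac2{\tau\lambda_2},\ \frac{2\dc^2}\tau,\ \frac{4\de^2}\tau\Bigr\}.
\]
\end{theorem}

\subsubsection*{Fractals, metric graphs and manifolds}
Let $K$ be a symmetric pcf fractal with $N$ similitudes, energy renormalisation parameter $r\in(0,1)$ and approximating graphs $G_m$. Let $M_m$ be the metric graph over $G_m$ with length scale $L_m$, and let $X_m$ be a graph-like manifold over $G_m$ with length scale $L_m$ and thickness $\eps_m$. These spaces and the constants $C_0$, $N_0$ are defined in Section~\ref{sec:frac}. Put
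\begin{equation}\label{eq:tau}
 \tau_m=\tfrac12C_0N_0L_m^2(N/r)^m.
\end{equation}

\begin{theorem}\label{thm:B}
For arbitrary $L_m>0$ and $\eps_m>0$ the following holds.
\begin{enumerate}
\item $\En_K$ and $\tau_m\En_{M_m}$ are $\delta_m$-quasi-unitarily equivalent with $\delta_m=\Err((r/N)^{m/2})$.
\item $\En_K$ and $\tau_m\En_{X_m}$ are $\delta_m$-quasi-unitarily equivalent with
\[
 \delta_m=\Err\bigl((r/N)^{m/2}+\eps_m/L_m\bigr).
\]
\end{enumerate}
\end{theorem}

The choice $L_m=L_0\Lambda^m$, $\eps_m=\eps_0\Theta^m$ with $0<\Theta<\Lambda<1$ gives \cite[Thms.~1.3 and~1.4]{PS}. For manifolds, the proof in~\cite{PS} also needs $\Theta>(r/N)\Lambda$, and it yields the error
\[
 \Err\Bigl(\max\Bigl\{\Bigl(\frac\Theta\Lambda\Bigr)^{m/2},\
 \Bigl(\frac{\Lambda r}{\Theta N}\Bigr)^{m/2}\Bigr\}\Bigr)
\]
for the associated operators \cite[Thm.~5.7, Cor.~5.12]{PS}. The square of this maximum dominates both of our terms. In particular, the best available rate improves from $(r/N)^{m/4}$ to $(r/N)^{m/2}$, and it holds for the forms.

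\subsection{Previous and related works}

The original proof of Theorem~\ref{thm:A} checks the inequalities in \eqref{Qa} and \eqref{Qb} by separate computations \cite[Prp.~2.8]{PS}. Here Lemma~\ref{lem:coupling} and a remark on convex combinations replace them. The operators, and the summation by parts that gives \eqref{Qd}, are those of~\cite{PS}.

For Theorem~\ref{thm:B} our route is different. In~\cite{PS}, the abstract theorem is combined with the main theorem of~\cite{PS18} and with the transitivity of quasi-unitary equivalence. Its hypotheses are verified on a manifold by means of weighted trace estimates, a weighted eigenvalue problem involving Airy functions, and the spectral convergence theorem for thin manifolds~\cite{EP,P12}. None of these is used below. From the literature we need only the construction of the energy form on $K$~\cite{Ki}. Statement numbers and rates refer to the February 2018 version of~\cite{PS}; we have not been able to consult the later accounts~\cite{PS19,PS21}.

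The ingredients have precedents. Comparing operators inside a common ``parent'' Hilbert space is an idea of Weidmann, which Post and Zimmer~\cite{PZ} related to quasi-unitary equivalence. They list graphs converging to a fractal among the cases with no natural parent space, and they construct one abstractly from $J$. Our observation is that the partition of unity provides a concrete one. Burago, Ivanov and Kurylev~\cite{BIK} used averaging along a coupling to compare eigenvalues of non-local Laplacians, and gluing two couplings is standard in optimal transport~\cite{Vi}.

Harmonic extensions and traces of forms are basic tools in~\cite{Ki}, and their relevance here is pointed out in \cite[Rem.~2.11]{PS}. Hinz and Meinert~\cite{HM} compared the Sierpi\'nski gasket directly with metric graphs. Proposition~\ref{prp:frac} is essentially the spline estimate of~\cite{GRS,PS18}. The functions $\psi_v$, the core averages and the collar estimate in Section~\ref{sec:mfd} are as in~\cite{PS}; such estimates go back to~\cite{KZ,RS,EP}.

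\subsection{Structure of the article}
Section~\ref{sec:abs} contains the projection lemma, the proof of Theorem~\ref{thm:A}, and a comparison theorem for two spaces over the same graph. Its hypotheses are checked for metric graphs and manifolds in Section~\ref{sec:mfd}, and for fractals in Section~\ref{sec:frac}, where Theorem~\ref{thm:B} is proved. Appendix~\ref{app} passes from forms to resolvents.

\section{Energy forms on discrete graphs and metric measure spaces}\label{sec:abs}

\subsection{The identification operators as projections}

Let $\HS=L_2(X,\nu)$ and $\wt\HS=L_2(\wt X,\wt\nu)$. Let $\pi$ be a measure on $X\times\wt X$ with marginals $(1+\alpha)\nu$ and $\wt\nu$, where $\alpha$ is a function with $|\alpha|\le a\le1/2$. We regard $f\in\HS$ and $u\in\wt\HS$ as functions on the product. Denoting the norm of $L_2(\pi)$ by $\|\cdot\|_\pi$, we have
\[
 (1-a)\|f\|^2\le\|f\|_\pi^2\le(1+a)\|f\|^2,\qquad \|u\|_\pi=\|u\|.
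\]
So $\wt\HS$ and $\HS$ are closed subspaces of $L_2(\pi)$. Let $J$ and $J'$ be the orthogonal projections onto $\wt\HS$ and $\HS$, respectively.

\begin{lemma}\label{lem:coupling}
The restrictions $J\colon\HS\to\wt\HS$ and $J'\colon\wt\HS\to\HS$ satisfy \eqref{Qa} with $\delta=2a$. Moreover, for all $f\in\HS$ and $u\in\wt\HS$,
\begin{align*}
 \max\{\|Jf-u\|,\ \|u-JJ'u\|\}&\le\|f-u\|_\pi,\\
 \max\{\|J'u-f\|,\ \|f-J'Jf\|\}&\le\sqrt2\,\|f-u\|_\pi.
\end{align*}
\end{lemma}

\begin{proof}
Projections are contractions, so the restrictions have norms $\|J\|\le\sqrt{1+a}$ and $\|J'\|\le\sqrt2$. From
$\langle Jf,u\rangle=\langle f,u\rangle_\pi=\langle f,J'u\rangle_\pi=\langle f,(1+\alpha)J'u\rangle$
we get $J^*-J'=\alpha J'$, and \eqref{Qa} follows.

Next, $Jf-u=J(f-u)$ and $u-JJ'u=J(u-J'u)$. As $J'u$ is the point of $\HS$ nearest to $u$, we have $\|u-J'u\|_\pi\le\|u-f\|_\pi$. This proves the first line. For the second, exchange the roles of the two subspaces and use $\|\cdot\|\le\sqrt2\|\cdot\|_\pi$ on $\HS$.
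\end{proof}

Thus \eqref{Qb} and \eqref{Qc} hold as soon as $J^1$ and $J'^1$ move functions only slightly in $L_2(\pi)$.

\subsection{Quasi-unitary equivalence of a graph and a metric measure space}

\begin{definition}\label{def:emb}
Let $\En_X$ be an energy form in $L_2(X,\nu)$. Assume that $\mu_\infty:=\sup_v\mu(v)<\infty$ and $\gamma_0:=\inf_e\gamma_e>0$. We say that $(G,\mu,\gamma)$ is \emph{uniformly embedded with evaluations} into $(X,\nu,\En_X)$ if there are constants $c,\tau,\lambda_2>0$ and $\dc,\de\ge0$ such that the following holds for all $v\in V$ and $u\in\dom\En_X$.
\begin{enumerate}
\item There are functions $\psi_v\ge0$ in $\dom\En_X$ with $\sum_v\psi_v=1$, and $\psi_v\psi_{v'}=0$ a.e.\ unless $v$ and $v'$ are equal or adjacent.
\item We have $c^2\int\psi_v\dd\nu=(1+\alpha(v))\mu(v)$ with $\alpha_\infty:=\sup_v|\alpha(v)|\le1/2$.
\item There are non-negative forms $\En_v$ with $\sum_v\En_v(u)\le2\En_X(u)$ and
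\[
 \int|u-u_v|^2\psi_v\dd\nu\le\frac{\En_v(u)}{\lambda_2},
 \qquad\text{where}\quad u_v:=\frac{\int u\psi_v\dd\nu}{\int\psi_v\dd\nu}.
\]
\item There are linear functionals $\Gamma_v$ with $c^{-2}\mu(v)|\Gamma_vu-u_v|^2\le\dc^2\En_v(u)$.
\item There are linear functionals $\Gamma_{v,e}$ ($e\in E_v$) with
\begin{gather*}
 c^2\tau\En_X(u,\psi_v)=\sum_{e\in E_v}\gamma_e(\Gamma_{v,e}u-\Gamma_{v_e,e}u),\\
 c^{-2}\sum_{e\in E_v}\gamma_e|\Gamma_{v,e}u-\Gamma_vu|^2\le\de^2\En_v(u).
\end{gather*}
\end{enumerate}
\end{definition}

Conditions (1)--(3) are the part of \cite[Def.~2.3]{PS} that is used, there and here. In~\cite{PS} the form $\En_v$ is assumed to have the constants as ground state in $L_2(\psi_v\nu)$, and second eigenvalue at least $\lambda_2$. By the spectral theorem this gives the inequality in (3). Conditions (4) and (5) are the two further hypotheses of \cite[Thm.~2.10]{PS}, with suprema over $v$ taken in $\dc$ and $\de$.

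We will use twice that
\begin{equation}\label{eq:scale}
 u\mapsto u/c\ \text{ maps $L_2(X,\nu)$ unitarily onto $L_2(X,c^2\nu)$ and carries $\tau\En_X$ to $c^2\tau\En_X$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:scale} we may replace $\nu,\En_X,\En_v$ by $c^2\nu,c^2\tau\En_X,c^2\tau\En_v$. This turns $\lambda_2,\dc^2,\de^2$ into $\tau\lambda_2,\dc^2/\tau,\de^2/\tau$, so we may assume $c=\tau=1$.

Let $\pi$ be the measure on $V\times X$ that equals $\psi_v\nu$ on $\{v\}\times X$. Its marginals are $(1+\alpha)\mu$ and $\nu$, and the projections are
\[
 Jf=\sum_vf(v)\psi_v,\qquad (J'u)(v)=u_v.
\]
Lemma~\ref{lem:coupling} gives \eqref{Qa}, since $2\alpha_\infty\le\sqrt{2\alpha_\infty}\le\delta$. Together with (3) it also gives
\[
 \|u-JJ'u\|^2\le\|u-J'u\|_\pi^2\le\frac2{\lambda_2}\En_X(u).
\]
By (1), $(J'Jf)(v)$ is a convex combination of the values of $f$ at $v$ and its neighbours. Hence
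\[
 \|f-J'Jf\|^2\le\sum_v\mu(v)\sum_{e\in E_v}|f(v)-f(v_e)|^2\le\frac{2\mu_\infty}{\gamma_0}\En_G(f),
\]
and \eqref{Qb} is proved.

Put $J^1=J$ and $J'^1u=\Gamma u:=(\Gamma_vu)_v$. Summing (4) over $v$ gives \eqref{Qc}. For finitely supported $f$, the identity in (5) and summation by parts give
\[
 \En_X(u,Jf)-\En_G(\Gamma u,f)=\sum_v\sum_{e\in E_v}\gamma_e(\Gamma_{v,e}u-\Gamma_vu)\,\overline{(f(v)-f(v_e))}.
\]
By Cauchy--Schwarz and the inequality in (5), the modulus of the right-hand side is at most $(2\de^2\En_X(u))^{1/2}(2\En_G(f))^{1/2}$. This is \eqref{Qd}.

It remains to remove the support condition if $V$ is infinite. The form $\En_G$ is bounded, and so is $\Gamma$ by \eqref{Qc}. Taking $u=Jf$ in \eqref{Qd} therefore gives $\|Jf\|_1\le C\|f\|$. As $\En_X$ is closed, this bound and \eqref{Qd} extend by density to all $f\in\ell_2(V,\mu)$.
\end{proof}

\subsection{Quasi-unitary equivalence of two spaces over the same graph}

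From now on all graphs are finite.

\begin{definition}\label{def:skel}
Let $p\ge0$, $0\le a\le1/2$ and $0\le\eta\le1$, and let $\En$ be an energy form in $L_2(X,\nu)$. We call $(G,\mu,\gamma)$ a \emph{$(p,a,\eta)$-skeleton} of $(X,\nu,\En)$ if there are measurable functions $\psi_v\ge0$ with $\sum_v\psi_v=1$, and a linear map $\Gamma=(\Gamma_v)_v\colon\dom\En\to\C^V$, such that
\begin{enumerate}
\item[(S1)] $\int\psi_v\dd\nu=(1+\alpha(v))\mu(v)$ with $|\alpha(v)|\le a$;
\item[(S2)] $\sum_v\int|u-\Gamma_vu|^2\psi_v\dd\nu\le p^2\En(u)$ for all $u\in\dom\En$;
\item[(S3)] $\En_G(\Gamma u)\le(1+\eta)\En(u)$ for all $u\in\dom\En$, and every $\varphi\in\C^V$ equals $\Gamma u$ for some $u$ with $\En(u)\le\En_G(\varphi)$.
\end{enumerate}
\end{definition}

A skeleton comes with a harmonic extension. Indeed, (S1) and (S2) show that $\Gamma$ is bounded in the form norm and that $\|u\|^2\le p^2\En(u)$ on $\ker\Gamma$. Thus $(\ker\Gamma,\En)$ is a Hilbert space. By the Riesz representation theorem, each $\varphi\in\C^V$ has a unique preimage $S\varphi$ under $\Gamma$ that is $\En$-orthogonal to $\ker\Gamma$. It depends linearly on $\varphi$ and has the least energy among all preimages. By orthogonality and (S3), the \emph{trace form} $T(\varphi,\varphi'):=\En(S\varphi,S\varphi')$ satisfies
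\begin{equation}\label{eq:trace}
 \En(S\varphi,u)=T(\varphi,\Gamma u),\qquad T(\Gamma u)\le\En(u),\qquad T\le\En_G\le(1+\eta)T.
\end{equation}

\begin{theorem}\label{thm:skel}
Let $(G,\mu,\gamma)$ be a $(p,0,0)$-skeleton of $(X,\nu,\En)$ and a $(\wt p,a,\eta)$-skeleton of $(\wt X,\wt\nu,\wt\En)$. Then $\En$ and $\wt\En$ are $\delta$-quasi-unitarily equivalent with
\[
 \delta=\max\{2a,\ \eta,\ 3(p+\wt p)\}.
\]
\end{theorem}

\begin{proof}
Objects on $\wt X$ carry a tilde. Put
\[
 \pi=\sum_v\frac1{\mu(v)}\,(\psi_v\nu)\otimes(\wt\psi_v\wt\nu),\qquad
 J^1=\wt S\Gamma,\qquad J'^1=S\wt\Gamma.
\]
The marginals of $\pi$ are $(1+\sum_v\wt\alpha(v)\psi_v)\nu$ and $\wt\nu$. So Lemma~\ref{lem:coupling} provides $J$ and $J'$ satisfying \eqref{Qa}.

Suppose that $\Gamma f=\wt\Gamma u$. In the $v$-th summand of $\pi$, write $f-u=(f-\Gamma_vf)-(u-\wt\Gamma_vu)$. Minkowski's inequality, (S1) and (S2) give
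\[
 \|f-u\|_\pi\le\sqrt{1+a}\;p\,\En(f)^{1/2}+\wt p\,\wt\En(u)^{1/2}.
\]
This applies to the pairs $(f,J^1f)$ and $(J'^1u,u)$. By \eqref{eq:trace} we have $T=\En_G$, $\wt\En(J^1f)\le\En(f)$ and $\En(J'^1u)\le2\wt\En(u)$. Hence
\[
 \|f-J^1f\|_\pi\le\sqrt3\,(p+\wt p)\En(f)^{1/2},\qquad
 \|J'^1u-u\|_\pi\le\sqrt3\,(p+\wt p)\wt\En(u)^{1/2}.
\]
As $\sqrt6<3$, Lemma~\ref{lem:coupling} yields \eqref{Qb} and \eqref{Qc}.

Finally, \eqref{eq:trace} gives
\[
 \En(f,J'^1u)-\wt\En(J^1f,u)=(\En_G-\wt T)(\Gamma f,\wt\Gamma u),
 \qquad 0\le\En_G-\wt T\le\eta\wt T.
\]
By Cauchy--Schwarz for the form $\En_G-\wt T$, the modulus of this difference is at most $\eta\,\wt T(\Gamma f)^{1/2}\wt T(\wt\Gamma u)^{1/2}\le\eta\,\En(f)^{1/2}\wt\En(u)^{1/2}$. This is \eqref{Qd}.
\end{proof}

\begin{remark}
Explicitly, $Jf=\sum_v\bigl(\mu(v)^{-1}\int f\psi_v\dd\nu\bigr)\wt\psi_v$. In the applications below, this is the composite identification operator of~\cite{PS}.
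\end{remark}

\section{Energy forms on metric graphs and graph-like manifolds}\label{sec:mfd}

\subsection{Graph-like spaces}

A \emph{graph-like manifold} over $G$ (cf.\ \cite[Def.~4.1]{PS}) is a compact Riemannian manifold $X$, possibly with Lipschitz boundary, made of \emph{cores} $\check X_v$ and \emph{tubes} $X_e=[0,\ell_e]\times Y_e$ with the product metric. The pieces overlap only in the end faces of the tubes: $\{0\}\times Y_e$ lies in $\check X_{\partial_-e}$, and $\{\ell_e\}\times Y_e$ lies in $\check X_{\partial_+e}$. Inside each core, the faces have pairwise disjoint collars isometric to $[0,b]\times Y_e$, for some $b>0$. Let $\check\lambda>0$ be a lower bound for the second Neumann eigenvalues of the cores, and put
\[
 s=b+\frac2{b\check\lambda},\qquad \ell_0=\min_e\ell_e,\qquad\ell_\infty=\max_e\ell_e.
\]
The measure $\nu$ is the Riemannian volume, and $\En_X(u)=\int_X|\nabla u|^2\dd\nu$ on $H^1(X)$.

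A \emph{metric graph} is the degenerate case in which each core is a point of measure $0$ and each $Y_e$ is a point of volume $1$. Here $H^1(X)$ consists of the continuous functions that are $H^1$ on every edge, and we put $s=0$ and $1/\check\lambda=0$.

In both cases $X$ is \emph{compatible} with $(G,\mu,\gamma)$ if there are $c,\tau>0$ such that, for all $v$ and $e$,
\begin{equation}\label{eq:comp}
 \frac{c^2}2\sum_{e\in E_v}\ell_e\vol Y_e=\mu(v),\qquad
 c^2\tau\,\frac{\vol Y_e}{\ell_e}=\gamma_e.
\end{equation}

\subsection{The underlying graph as a skeleton}

\begin{proposition}\label{prp:mfd}
Let $X$ be a metric graph or a graph-like manifold compatible with $(G,\mu,\gamma)$, and put
\[
 p=\frac{\ell_\infty+s}{\sqrt\tau},\qquad
 a=\max_v\frac{2\vol\check X_v}{\sum_{e\in E_v}\vol X_e},\qquad
 \eta=\frac{2s}{\ell_0}.
\]
If $a\le1/2$ and $\eta\le1$, then $(G,\mu,\gamma)$ is a $(p,a,\eta)$-skeleton of $(X,c^2\nu,c^2\tau\En_X)$.
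\end{proposition}

\begin{proof}
Let $\psi_v$ be $1$ on $\check X_v$, decrease affinely to $0$ along the adjacent tubes, and vanish elsewhere. Let $\Gamma_vu$ be the mean of $u$ over $\check X_v$; on a metric graph, $\Gamma_vu=u(v)$. The first identity in \eqref{eq:comp} gives (S1). By the second, $u=\sum_v\varphi(v)\psi_v$ satisfies $c^2\tau\En_X(u)=\En_G(\varphi)$, and clearly $\Gamma u=\varphi$. It remains to prove (S2) and the first inequality in (S3). By density we may take $u$ Lipschitz.

For a Lipschitz function $h$ on $[0,b]$, averaging $|h(0)|^2\le|h(t)|^2+2\int_0^b|hh'|$ over $t$ gives $|h(0)|^2\le b\int_0^b|h'|^2+\frac2b\int_0^b|h|^2$. Apply this to $u-\Gamma_vu$ along the lines of the collars, and use the Poincar\'e inequality on the core. The result is
\begin{equation}\label{eq:collar}
 \sum_{e\in E_v}\int_{\check X_v\cap X_e}|u-\Gamma_vu|^2\dd y\le s\int_{\check X_v}|\nabla u|^2\dd\nu.
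\end{equation}

Now fix $e$ and $y\in Y_e$. Extend $u(\cdot,y)$ from $[0,\ell_e]$ to $[-s,\ell_e+s]$, affinely on the two new pieces, so that it takes the values $\Gamma_{\partial_\pm e}u$ at the ends. The Dirichlet integral of the extension is
\[
 D_e(y)=\frac{|u(0,y)-\Gamma_{\partial_-e}u|^2}s+\int_0^{\ell_e}|\partial_tu(t,y)|^2\dd t
 +\frac{|u(\ell_e,y)-\Gamma_{\partial_+e}u|^2}s.
\]
(On a metric graph nothing is added, and only the middle term is present.) By \eqref{eq:collar},
\begin{equation}\label{eq:D}
 \sum_e\int_{Y_e}D_e(y)\dd y\le\En_X(u).
\end{equation}
By Cauchy--Schwarz, any two values $z,z'$ of the extended function satisfy
\begin{equation}\label{eq:osc}
 |z-z'|^2\le(\ell_e+2s)D_e(y).
\end{equation}

Take for $z,z'$ the two end values. Multiply \eqref{eq:osc} by $c^2\tau/\ell_e$, integrate over $Y_e$ and sum over $e$. By \eqref{eq:comp} and \eqref{eq:D}, this gives $\En_G(\Gamma u)\le(1+\eta)c^2\tau\En_X(u)$, so (S3) holds.

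Next take $z=u(t,y)$ and $z'=\Gamma_vu$, where $v$ is an endpoint of $e$, and integrate \eqref{eq:osc} against $\psi_v$ over the tube. The two functions $\psi_v$ on a tube add up to $1$. Using the Poincar\'e inequality on the cores as well, we obtain
\[
 \sum_v\int|u-\Gamma_vu|^2\psi_v\dd\nu
 \le\Bigl(\ell_\infty(\ell_\infty+2s)+\frac1{\check\lambda}\Bigr)\En_X(u)
 \le(\ell_\infty+s)^2\En_X(u),
\]
because $s^2\ge8/\check\lambda$. Multiplication by $c^2$ gives (S2).
\end{proof}

\section{Convergence of energy forms on graph-like spaces to a fractal}\label{sec:frac}

\subsection{Symmetric pcf fractals}

The setting is that of \cite[Sec.~5.1]{PS}. Let $K$ be a connected pcf self-similar set generated by similitudes $F_1,\dots,F_N$, with boundary $V_0$ of cardinality $N_0$. For a word $w$ of length $m$, put $F_w=F_{w_1}\circ\dots\circ F_{w_m}$. The graph $G_0$ is the complete graph on $V_0$, with edge weights $\gamma_{0,e_0}>0$. The graph $G_m=(V_m,E_m)$ is the edge-disjoint union of the copies $F_w(G_0)$, and the edge $F_w(e_0)$ has weight $r^{-m}\gamma_{0,e_0}$.

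The forms $\En_{G_m}$ are assumed to be compatible: $\En_{G_m}(\varphi)$ is the least $\En_{G_{m+1}}$-energy of an extension of $\varphi$. The form $\En_K(u)$ is the increasing limit of $\En_{G_m}(u|_{V_m})$, defined for those continuous $u$ for which the limit is finite. It is an energy form in $L_2(K,\mu_K)$, where $\mu_K$ is the probability measure with $\mu_K=N^{-m}\sum_{|w|=m}(F_w)_*\mu_K$. We use the following standard facts \cite[Ch.~3]{Ki}.
\begin{enumerate}
\item[(F1)] $\En_K(u)=r^{-m}\sum_{|w|=m}\En_K(u\circ F_w)$.
\item[(F2)] Each $\varphi\in\C^{V_m}$ has a harmonic extension $\sum_v\varphi(v)\psi_{m,v}$ to $K$, of energy $\En_{G_m}(\varphi)$. The $\psi_{m,v}$ are non-negative and add up to $1$. Moreover, $\psi_{m,v}\circ F_w=\psi_{0,v_0}$ if $v=F_w(v_0)$ with $v_0\in V_0$, and $\psi_{m,v}\circ F_w=0$ if $v\notin F_w(V_0)$.
\item[(F3)] There is $R_K<\infty$ with $|u(x)-u(y)|^2\le R_K\En_K(u)$ for all $u\in\dom\En_K$ and $x,y\in K$.
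\end{enumerate}
For (F3), note that every point of $V_{k+1}$ is joined to $V_k$ by at most $|V_1|$ edges of $G_{k+1}$, and that $u$ changes by $\Err(r^{k/2})\En_K(u)^{1/2}$ along each of them. Now sum over $k$ and use the density of $\bigcup_kV_k$.

The vertex weights are $\mu_m(v)=\int\psi_{m,v}\dd\mu_K$. The fractal is \emph{symmetric} if there is $C_0>0$ such that, for all $v_0\in V_0$,
\begin{equation}\label{eq:sym}
 \mu_0(v_0)=\frac1{N_0},\qquad\sum_{e_0\in E_{v_0}(G_0)}\frac1{\gamma_{0,e_0}}=C_0.
\end{equation}

\begin{proposition}\label{prp:frac}
The weighted graph $G_m$ is a $(p_m,0,0)$-skeleton of $(K,\mu_K,\En_K)$ with $p_m^2=R_K(r/N)^m$.
\end{proposition}

\begin{proof}
Take $\psi_v=\psi_{m,v}$ and $\Gamma u=u|_{V_m}$. Then (S1) is the definition of $\mu_m$, and (S3) follows from the definition of $\En_K$ and (F2). By (F2), (F3) and (F1), the left-hand side of (S2) is
\begin{multline*}
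 N^{-m}\sum_{|w|=m}\sum_{v_0\in V_0}\int|u\circ F_w-u(F_wv_0)|^2\psi_{0,v_0}\dd\mu_K\\
 \le R_KN^{-m}\sum_{|w|=m}\En_K(u\circ F_w)=R_K(r/N)^m\En_K(u).\qedhere
\end{multline*}
\end{proof}

\subsection{Quasi-unitary equivalence of fractals and graph-like spaces}

The metric graph $M_m$ over $G_m$ has the edge lengths
\[
 \ell_e=L_m/\gamma_{0,e_0}\qquad\text{for } e=F_w(e_0).
\]
The $d$-dimensional manifold $X_m$ has tubes of the same lengths. Its cross-sections and cores are copies, scaled by the length factor $\eps_m$, of unscaled ones. The unscaled cross-sections have volume $1$. The unscaled cores have volume at most $C$, second Neumann eigenvalue at least $1/C$, and collars of length $1/C$, with $C$ independent of $m$ and $v$. This includes the manifolds of \cite[Sec.~5.3]{PS}. The constants in $\Err(\cdot)$ depend only on $C$ and on the fractal with its energy form.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
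Let $A_m$ be the volume of a cross-section, so $A_m=1$ for $M_m$ and $A_m=\eps_m^{d-1}$ for $X_m$. Let $n(v)$ be the number of words $w$ of length $m$ with $v\in F_w(V_0)$. By (F2) and \eqref{eq:sym},
\[
 \mu_m(v)=\frac{n(v)}{N_0N^m},\qquad\sum_{e\in E_v}\ell_e=n(v)C_0L_m,\qquad
 \gamma_e\ell_e=r^{-m}L_m.
\]
Hence \eqref{eq:comp} holds with $c^{-2}=\frac12C_0N_0N^mL_mA_m$ and with $\tau=\tau_m$ from \eqref{eq:tau}. Note that $\ell_0$ and $\ell_\infty$ are fixed multiples of $L_m$, so $\ell_\infty/\sqrt{\tau_m}=\Err((r/N)^{m/2})$.

For $M_m$, Proposition~\ref{prp:mfd} applies with $a=\eta=0$ and $p=\Err((r/N)^{m/2})$.

For $X_m$, we can take $b=\eps_m/C$ and $\check\lambda=1/(C\eps_m^2)$, so $s=\Err(\eps_m)$. The cores have volume at most $C\eps_m^d$. Thus $a$ and $\eta$ are $\Err(\eps_m/L_m)$. We may assume that $\eps_m/L_m$ is below a small fixed constant, because any two energy forms are $1$-quasi-unitarily equivalent (take all four operators to be zero). Then Proposition~\ref{prp:mfd} applies, again with $p=\Err((r/N)^{m/2})$.

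In both cases the claim now follows from Proposition~\ref{prp:frac}, Theorem~\ref{thm:skel} and \eqref{eq:scale}.
\end{proof}

\begin{example}
For the Sierpi\'nski triangle, $N=N_0=3$, $r=3/5$, $\gamma_{0,e_0}=1$ and $C_0=2$. Draw $G_m$ in the plane with edges of length $2^{-m}$, and let $X_m$ be its closed $(\eps_m/2)$-neighbourhood, where $\eps_m\le2^{-m}/8$. Cut each strip at distance $2\eps_m$ from both endpoints. The tubes then have length $L_m=2^{-m}-4\eps_m$. The cores have only two shapes up to scaling and congruence, and they have collars of length $\eps_m$. So the Neumann form of $X_m$, multiplied by $\tau_m=3(5/4)^m(1-2^{m+2}\eps_m)^2$, approximates $\En_K$ with error $\Err(5^{-m/2}+2^m\eps_m)$.
\end{example}

\begin{remark}
If $\eps_m/L_m$ is constant, our bound does not tend to $0$. The conjecture on this case in \cite[Rem.~5.10]{PS} is not addressed here.
\end{remark}

\appendix
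\section{From energy forms to resolvents}\label{app}

For completeness we recall the argument of \cite[Prp.~4.4.15]{P12}. Let $\Delta$ and $\wt\Delta$ be the operators of two $\delta$-quasi-unitarily equivalent forms, and put $R=(\Delta+1)^{-1}$ and $\wt R=(\wt\Delta+1)^{-1}$. For unit vectors $g\in\HS$ and $h\in\wt\HS$, let $f=Rg$ and $u=\wt Rh$. Then $\|f\|_1$, $\|\Delta f\|$, $\|u\|_1$ and $\|\wt\Delta u\|$ are at most $1$, and
\begin{align*}
 \langle(\wt RJ-JR)g,h\rangle
 &=\langle\Delta f,(J^*-J')u\rangle+\langle\Delta f,(J'-J'^1)u\rangle\\
 &\quad+\bigl(\En(f,J'^1u)-\wt\En(J^1f,u)\bigr)+\langle(J^1-J)f,\wt\Delta u\rangle.
\end{align*}
Each of the four terms has modulus at most $\delta$, so $\|\wt RJ-JR\|\le4\delta$. Theorem~\ref{thm:B} therefore also contains the operator statements \cite[Cors.~5.6 and~5.12]{PS}, with the rates given in the introduction.

\end{document}
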